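\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\fs}{\overline{f}}
\newcommand{\gs}{\overline{g}}
\newcommand{\us}{\overline{u}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}

\title[A short proof of stochastic homogenization]
{A short proof of stochastic homogenization for a porous-medium type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Patrizi's homogenization theorem for the equation
$\p_t u^\ep=\Delta f\left(T\left(\frac x\ep\right)\om,u^\ep\right)$ in a
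stationary ergodic medium, with well-prepared initial data. The solution $u^\ep$
is compared directly with the homogenized solution by means of Oleinik's
time-integrated test function and an exponential weight. Beyond integration by
parts, the proof needs only the theorems of Birkhoff and Rellich. It also gives
almost sure convergence, and removes the separability and integrability
assumptions of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the limit, as $\ep\to0$, of the weak solutions of
\begin{equation}\label{uepeq}
\begin{cases}
\p_t u^\ep=\Delta f\left(T\left(\frac x\ep\right)\om,u^\ep\right)
   &\text{in }\R^+\times\R^N,\\
u^\ep(0,x)=g\left(T\left(\frac x\ep\right)\om,\varphi(x)\right)
   &\text{on }\R^N.
\end{cases}
\end{equation}
Here $T$ is an ergodic dynamical system on a probability space
$(\Om,\mathcal F,\mu)$, the function $f(\om,\cdot)$ is increasing with inverse
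$g(\om,\cdot)$, and $\varphi$ is bounded. Initial data of this form are called
well-prepared. A typical flux is $f(\om,u)=a(\om)u|u|^{\gamma(\om)}+b(\om)$,
where $a,b,\gamma$ are bounded and $a,\gamma$ have positive lower bounds.

For coefficients in an ergodic algebra, the problem was treated by Ambrosio,
Frid and Silva \cite{afs} and by Frid and Silva \cite{fs}, using two-scale Young
measures on a compactification of $\R^N$. For bounded domains and regular
algebras, \cite{fs} contains a second method, which applies the inverse
Laplacian and homogenizes the resulting fully nonlinear equation. Related
problems of Stefan type are studied in \cite{dam,nr,vis} for periodic media and
in \cite{fsv} for ergodic algebras.

The stationary ergodic case, with no compactness assumption on $\Om$, is due to
Patrizi \cite{pat}. She showed that the limit equation is
$\p_t\us=\Delta\fs(\us)$, where $\fs$ is the inverse of the mean of $g$, and
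that $u^\ep-g\left(T\left(\frac x\ep\right)\om,\fs(\us)\right)$ tends to zero
strongly, in the mean. Her proof derives a kinetic formulation of
\eqref{uepeq} in the spirit of \cite{cp}, takes its stochastic two-scale limit
\cite{bmw}, removes the dependence on $\om$ by a Liouville theorem, and
identifies the limit by doubling the variables.

Our purpose is to prove the same theorem without any of these steps. We fix
$\om$, subtract the homogenized equation from \eqref{uepeq}, integrate in time,
and multiply by the difference of the two fluxes. By monotonicity, this bounds
the error by the integral of the product of two functions. One tends weakly to
zero at almost every time, by the ergodic theorem. The other is bounded in
$L^2_tH^1_x$, locally. Hence the integral tends to zero.

The tools are classical. The multiplier comes from Oleinik's uniqueness proof
for the filtration equation \cite{okc}, see also \cite[Chapter 5]{vaz}, and it
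plays the part that the inverse Laplacian has in \cite{fs}. The convexity
argument in Lemma \ref{boundslem} is that of Alt and Luckhaus \cite{al}, and the
treatment of the product is a simple case of compensated compactness. What we
add is the observation that, with one exponential weight, these tools give the
whole theorem on $\R^N$.

\subsection{Organization of the paper}
Section \ref{mainsec} explains the form of the limit and states the result,
Theorem \ref{mainthm}. Section \ref{prelsec} recalls the ergodic theorem and
proves a lemma on weak convergence. The two estimates we need are in Section
\ref{pressuresec}, and Section \ref{proofsec} combines them to prove the theorem.

\section{Main result}\label{mainsec}

\subsection{The ansatz}
As in \cite{fs}, we call $w^\ep=f\left(T\left(\frac x\ep\right)\om,u^\ep\right)$
the pressure. In this unknown, \eqref{uepeq} reads
\[
\p_t\, g\left(T\left(\tfrac x\ep\right)\om,w^\ep\right)=\Delta w^\ep,
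\qquad w^\ep(0,\cdot)=\varphi .
\]
The medium no longer appears under the Laplacian, so one expects $w^\ep$ to
approach a function $w$ that does not oscillate. Averaging then suggests
\[
\p_t\,\gs(w)=\Delta w,\qquad\text{where}\quad
\gs(p):=\int_\Om g(\om,p)\,d\mu ,
\]
and $u^\ep\approx g\left(T\left(\frac x\ep\right)\om,w\right)$. This formal
argument serves only as motivation.

\subsection{Assumptions and main result}
We write $Q=\R^+\times\R^N$ and $Q_r=(0,r)\times B_r$, where $B_r$ is the ball
of radius $r$ centered at the origin. The symbol $\iint$ alone denotes
integration over $Q$, and $\wstar$ denotes weak star convergence in $L^\infty$.

Let $T$ be an ergodic $N$-dimensional dynamical system on a probability space
$(\Om,\mathcal F,\mu)$, see Section \ref{ergsec}, and let $f:\Om\times\R\to\R$
be measurable. Our hypotheses, understood outside a null set of $\om$, are:
\begin{itemize}
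\item[\bf(H1)] $f(\om,\cdot)$ is strictly increasing and locally Lipschitz, and
$f(\om,u)\to\pm\infty$ as $u\to\pm\infty$. The Lipschitz constants and the
limits are uniform in $\om$.
\item[\bf(H2)] For every $u\in\R$, $f(\cdot,u)\in L^\infty(\Om)$ and
$y\mapsto f(T(y)\om,u)$ is continuous.
\item[\bf(H3)] $\varphi\in L^\infty(\R^N)$.
\end{itemize}
The continuity in (H2) is there only for the existence of solutions. For the
rest we may assume that (H1) and a uniform bound on $f(\om,0)$ hold for
\emph{every} $\om$, by setting $f(\om,u)=u$ on a null set. By the invariance of
$\mu$ and Fubini's theorem, for a.e.\ $\om$ this changes $f(T(y)\om,\cdot)$ only
on a null set of $y$, which does not affect weak solutions. The function
$g(\cdot,p)$ is measurable because $\{g(\cdot,p)<s\}=\{f(\cdot,s)>p\}$.

\begin{lem}\label{glem}
There are constants $L_M>0$, for $M>0$, such that each of the functions
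$G=g(\om,\cdot)$, $\om\in\Om$, and $G=\gs$ is continuous and satisfies
\begin{gather}
|G(p)|\le L_M,\quad p-q\le L_M\big(G(p)-G(q)\big)
\qquad\text{for }-M\le q\le p\le M,\label{G1}\\
G(-L_M)\le -M,\qquad G(L_M)\ge M.\label{G2}
\end{gather}
In particular, $\gs$ has a strictly increasing, locally Lipschitz inverse
$\fs:\R\to\R$.
\end{lem}

\begin{proof}
By (H1) there is $K$ with $|g(\om,p)|\le K$ for all $\om$ and $|p|\le M$. Take
$L_M$ larger than $K$, than the Lipschitz constants of $f(\om,\cdot)$ on
$[-K,K]$, and than $\sup_\om|f(\om,\pm M)|$. Then $g(\om,\cdot)$ satisfies
\eqref{G1} and \eqref{G2}. These inequalities are preserved by averaging over
$\om$, and so is continuity, by dominated convergence.
\end{proof}

The homogenized problem is
\begin{equation}\label{ubareq}
\begin{cases}
\p_t\us=\Delta\fs(\us)&\text{in }\R^+\times\R^N,\\
\us(0,x)=\gs(\varphi(x))=\int_\Om g(\om,\varphi(x))\,d\mu&\text{on }\R^N.
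\end{cases}
\end{equation}
Weak solutions are defined in Definition \ref{weakdef}. As in \cite{pat}, we
take from \cite{c,fs} that \eqref{ubareq} has a weak solution, and that
\eqref{uepeq} has one for a.e.\ $\om$ and every $\ep>0$. This is needed only to
give meaning to the statement below. We use no property of these solutions
beyond their definition, and their uniqueness is reproved after Lemma
\ref{oleiniklem}.

\begin{thm}\label{mainthm}
Assume {\rm(H1)--(H3)}. Let $u^\ep$ and $\us$ be the weak solutions of
\eqref{uepeq} and \eqref{ubareq}, and put
$U(t,x,\om):=g(\om,\fs(\us(t,x)))$. Then, for a.e.\ $\om$ and every $r>0$,
\begin{equation}\label{asconv}
\left\|u^\ep-U\left(t,x,T\left(\tfrac x\ep\right)\om\right)\right\|_{L^1(Q_r)}\to0
\quad\text{and}\quad u^\ep\wstar\us\ \text{ in }L^\infty(Q)
\end{equation}
as $\ep\to0$. Moreover, for every $r>0$,
\begin{equation}\label{meanconv}
\int_\Om\left\|u^\ep-U\left(t,x,T\left(\tfrac x\ep\right)\om\right)\right\|_{L^1(Q_r)}d\mu\to0
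\quad\text{and}\quad \int_\Om u^\ep\,d\mu\wstar\us\ \text{ in }L^\infty(Q).
\end{equation}
\end{thm}

Statement \eqref{meanconv} is \cite[Theorem 2.2]{pat}. There it is assumed in
addition that $L^2(\Om)$ is separable, that $\p_pg$ is locally integrable
uniformly in $\om$, and that $\varphi$ and $g(\om,\varphi)-g(\om,0)$ are
integrable.

\section{Preliminary results}\label{prelsec}

\subsection{Ergodic theory}\label{ergsec}
An $N$-dimensional dynamical system is a group $\{T(y):y\in\R^N\}$ of measure
preserving maps of $\Om$ such that $(y,\om)\mapsto T(y)\om$ is measurable. It is
ergodic if every measurable $h$ satisfying $h\circ T(y)=h$ a.e., for each $y$,
is a.e.\ constant. We use Birkhoff's theorem in the following form.

\begin{thm}[{\cite[Theorem 7.2]{jko}}]\label{birkhoff}
Let $T$ be ergodic and $h\in L^\infty(\Om)$. Then, for a.e.\ $\om$,
$h\left(T\left(\frac\cdot\ep\right)\om\right)\wstar\int_\Om h\,d\mu$ in
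$L^\infty(\R^N)$ as $\ep\to0$.
\end{thm}

\subsection{Weak convergence of monotone coefficients}
We call $G:\R^N\times\R\to\R$ \emph{admissible} if it is measurable in $x$ and,
for every $x$, the function $G(x,\cdot)$ is continuous and satisfies \eqref{G1}
and \eqref{G2}. The constants $L_M$ are fixed once and for all. By Lemma
\ref{glem}, both $\gs$ and
\[
G^{\ep,\om}(x,p):=g\left(T\left(\tfrac x\ep\right)\om,p\right)
\]
are admissible.

\begin{lem}\label{sublem}
Let $G_n$ and $G$ be admissible, and suppose that
\begin{equation}\label{Gconv}
G_n(\cdot,p)\wstar G(\cdot,p)\quad\text{in }L^\infty(\R^N)\text{ for every }p\in\Q .
\end{equation}
Then $G_n(x,v)\wstar G(x,v)$ in $L^\infty(\R^N)$ for every $v\in L^\infty(\R^N)$,
and in $L^\infty(Q)$ for every $v\in L^\infty(Q)$.
\end{lem}

\begin{proof}
Let $v\in L^\infty(\R^N)$. The functions $v_j^-=\lfloor jv\rfloor/j$ and
$v_j^+=\lceil jv\rceil/j$ take finitely many rational values, so the claim holds
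for them by \eqref{Gconv}. If $0\le\psi\in L^1(\R^N)$, monotonicity shows that
every limit point of $\int\psi\,G_n(x,v)\,dx$ lies between
$\int\psi\,G(x,v_j^-)\,dx$ and $\int\psi\,G(x,v_j^+)\,dx$. Both bounds tend to
$\int\psi\,G(x,v)\,dx$ as $j\to\infty$. For $v\in L^\infty(Q)$, apply this to
$v(t,\cdot)$ and use dominated convergence in $t$.
\end{proof}

\section{The pressure formulation}\label{pressuresec}

\subsection{Weak solutions}
Let $G$ be admissible, let $F(x,\cdot)$ be the inverse of $G(x,\cdot)$, and let
$\varphi\in L^\infty(\R^N)$. Consider
\begin{equation}\label{geneq}
\p_tu=\Delta F(x,u)\quad\text{in }Q,\qquad u(0,x)=u_0(x):=G(x,\varphi(x)).
\end{equation}
The choices $G=G^{\ep,\om}$ and $G=\gs$ give \eqref{uepeq} and \eqref{ubareq}.

\begin{de}\label{weakdef}
A weak solution of \eqref{geneq} is a function $u\in L^\infty(Q)$ whose pressure
$w=F(x,u)$ lies in $L^2(0,r;H^1(B_r))$ for all $r>0$ and satisfies
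\[
\iint\big(u\,\p_t\phi-\nabla w\cdot\nabla\phi\big)+\int_{\R^N}u_0\,\phi(0,x)\,dx=0
\qquad\text{for all }\phi\in C_c^\infty(\overline Q).
\]
\end{de}

The pressure is bounded, by \eqref{G2}. Test functions of the form
$\theta(t)\psi(x)$ give
\begin{equation}\label{inteq}
u(t)-u_0=\Delta\int_0^tw(s)\,ds\qquad\text{in }\mathcal D'(\R^N),\text{ for a.e. }t>0 .
\end{equation}
The left side is bounded and the integral is in $H^1_{loc}(\R^N)$, so
\eqref{inteq} may be tested against any compactly supported $H^1$ function.

\subsection{Two estimates}
Both estimates use the same weight. Given $\lam>0$, let
\[
\rho(t,x)=e^{-\lam t-|x|/2},\qquad \zeta_j=(\rho-1/j)_+ .
\]
The functions $\zeta_j$ are Lipschitz, have compact support in $\overline Q$,
and satisfy
\begin{equation}\label{cutoff}
\p_t\zeta_j\le-\lam\zeta_j,\qquad |\nabla\zeta_j|\le\rho/2,\qquad
\zeta_j\uparrow\rho\ \text{ as }j\to\infty .
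\end{equation}

\begin{lem}\label{boundslem}
Let $w$ be the pressure of a weak solution of \eqref{geneq}, with
$|\varphi|\le M$. Then $|w|\le M$ a.e., and
$\|\nabla w\|_{L^2(Q_r)}\le C(r,N,M,L_M)$ for every $r>0$.
\end{lem}

\begin{proof}
Fix $k\ge0$ and set
\[
\beta(p)=\operatorname{sgn}(p)\,(|p|-k)_+,\qquad
b(t,x)=\int_{u_0(x)}^{u(t,x)}\beta(F(x,s))\,ds .
\]
The function $b$ is bounded. For $t<0$ put $u=u_0$ and $b=w=0$, so that
\eqref{inteq} remains true. Since $\beta(F(x,\cdot))$ is nondecreasing, for
$h>0$ and a.e.\ $t>0$ we have
\[
b(t)-b(t-h)\le\beta(w(t))\big(u(t)-u(t-h)\big)
=\beta(w(t))\,\Delta\int_{t-h}^tw(s)\,ds .
\]
Let $\zeta$ be Lipschitz with compact support in $\overline Q$. Multiplying by
$\zeta^2/h$ and integrating gives
\[
\iint b\,\frac{\zeta^2(t)-\zeta^2(t+h)}{h}
\le-\iint\Big(\frac1h\int_{t-h}^t\nabla w\,ds\Big)\cdot\nabla\big(\beta(w)\zeta^2\big).
\]
As $h\to0$, the time average tends to $\nabla w$ in each $L^2(Q_r)$. Also
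$\nabla\beta(w)=\mathbf 1_{\{|w|>k\}}\nabla w$, so that
$\nabla w\cdot\nabla(\beta(w)\zeta^2)
=\zeta^2|\nabla\beta(w)|^2+2\zeta\beta(w)\nabla\beta(w)\cdot\nabla\zeta$.
By Young's inequality,
\begin{equation}\label{energy}
-\iint b\,\p_t(\zeta^2)+\frac12\iint\zeta^2|\nabla\beta(w)|^2
\le2\iint\beta(w)^2|\nabla\zeta|^2 .
\end{equation}

First take $k=M$ and $\lam=L_{M'}$, where $M'=\max(M,\|w\|_\infty)$. Between
$u_0(x)$ and $u(t,x)$, the function $\beta(F(x,\cdot))$ is nondecreasing and
$\lam$-Lipschitz, by \eqref{G1}. It equals $0$ at $u_0(x)$ and $\beta(w)$ at
$u(t,x)$. Hence $b\ge\beta(w)^2/(2\lam)$. With $\zeta=\zeta_j$, \eqref{energy}
and \eqref{cutoff} give
\[
\iint\zeta_j^2\,\beta(w)^2\le\frac12\iint\rho^2\beta(w)^2<\infty .
\]
Letting $j\to\infty$, we find $\beta(w)=0$, that is, $|w|\le M$.

Now take $k=0$, so that $\beta(w)=w$ and $|b|\le2ML_M$. The gradient bound is
\eqref{energy} with a fixed $\zeta$ equal to $1$ on $Q_r$.
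\end{proof}

\begin{rem}\rm
The class of solutions is the same if Definition \ref{weakdef} requires
$\nabla w$ to be locally square integrable only for $t>0$. Indeed,
\eqref{energy} then holds for $\zeta$ vanishing near $t=0$. Taking $k=0$ and
cut-offs with $\iint|\p_t(\zeta^2)|$ bounded, we recover $\nabla w\in L^2(Q_r)$.
\end{rem}

The second estimate compares two solutions whose coefficients may differ.

\begin{lem}\label{oleiniklem}
For $i=1,2$, let $u_i$ be a weak solution of \eqref{geneq} with admissible
coefficient $G_i$, initial datum $u_{0i}$ and pressure $w_i$. Then, for every
$\lam>0$,
\[
\iint\rho^2\,(u_1-u_2-u_{01}+u_{02})(w_1-w_2)\le\frac1{4\lam}\iint\rho^2(w_1-w_2)^2 .
\]
\end{lem}

\begin{proof}
Let $z=w_1-w_2$ and $Z(t)=\int_0^tz(s)\,ds$. By \eqref{inteq},
$\Delta Z=u_1-u_2-u_{01}+u_{02}$, which is bounded. Since
$\nabla z=\p_t\nabla Z$ and $\nabla Z(0)=0$, integration by parts in $x$ and
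then in $t$ gives
\begin{align*}
\iint\zeta_j^2\,z\,\Delta Z
&=\iint\zeta_j\,\p_t\zeta_j\,|\nabla Z|^2-2\iint\zeta_j\,z\,\nabla\zeta_j\cdot\nabla Z\\
&\le\iint\Big(-\lam\zeta_j^2|\nabla Z|^2+\rho|z|\,\zeta_j|\nabla Z|\Big)
\le\frac1{4\lam}\iint\rho^2z^2 ,
\end{align*}
by \eqref{cutoff} and Young's inequality. Let $j\to\infty$.
\end{proof}

If the coefficients and the data coincide, take $\lam=L_M$ with
$M\ge\|\varphi\|_\infty$. By \eqref{G1} and Lemma \ref{boundslem}, the left side
is at least $\lam^{-1}\iint\rho^2(w_1-w_2)^2$, so $w_1=w_2$. Thus weak solutions
are unique.

\section{Proof of Theorem \ref{mainthm}}\label{proofsec}

The theorem follows from a deterministic statement.

\begin{prop}\label{stabprop}
Let $G_n$ and $G$ be admissible and satisfy \eqref{Gconv}. Let $u_n$ and $u$ be
weak solutions of \eqref{geneq} with these coefficients and the same $\varphi$,
and let $w_n$ and $w$ be their pressures. Then $u_n-G_n(x,w)\to0$ and
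$w_n\to w$ in $L^1(Q_r)$ for every $r>0$, and $u_n\wstar u$ in $L^\infty(Q)$.
\end{prop}

\begin{proof}
Fix $M>\|\varphi\|_\infty$ and $\lam=L_M$, and define
\begin{gather*}
z_n=w_n-w,\qquad d_n=u_n-G_n(x,w)=G_n(x,w_n)-G_n(x,w),\\
e_n=\big[G_n(x,w)-G(x,w)\big]-\big[G_n(x,\varphi)-G(x,\varphi)\big].
\end{gather*}
By Lemma \ref{boundslem} and \eqref{G1}, these functions are uniformly bounded,
$z_n$ is bounded in each $L^2(0,r;H^1(B_r))$, and $z_n^2\le\lam\,d_nz_n$.

\emph{Step 1: the basic inequality.}
Lemma \ref{oleiniklem}, applied to $u_n$ and $u$, reads
\[
\iint\rho^2(d_n+e_n)z_n\le\frac1{4\lam}\iint\rho^2z_n^2\le\frac14\iint\rho^2d_nz_n .
\]
Therefore
\begin{equation}\label{basic}
0\le\iint\rho^2d_nz_n\le-\frac43\iint\rho^2e_nz_n .
\end{equation}

\emph{Step 2: the right side of \eqref{basic} tends to zero.}
Fix $r>0$. By Lemma \ref{sublem}, $\rho^2e_n(t,\cdot)\rightharpoonup0$ in
$L^2(B_r)$ for a.e.\ $t$. By Rellich's theorem, its norm $a_n(t)$ in the dual of
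$H^1(B_r)$ tends to zero. The $a_n$ are uniformly bounded, so
\[
\Big|\iint_{Q_r}\rho^2e_nz_n\Big|
\le\|a_n\|_{L^2(0,r)}\,\|z_n\|_{L^2(0,r;H^1(B_r))}\to0 .
\]
The integral over $Q\setminus Q_r$ is at most $C\iint_{Q\setminus Q_r}\rho^2$,
which is small for large $r$, uniformly in $n$. Hence
$\iint\rho^2d_nz_n\to0$.

\emph{Step 3: strong convergence.}
Let $\delta>0$. Treating separately the cases $|z_n|>\delta$ and
$|z_n|\le\delta$, we get from the monotonicity of $G_n$ that
\[
|d_n|\le\delta^{-1}d_nz_n+G_n(x,w+\delta)-G_n(x,w-\delta).
\]
By Step 2 and Lemma \ref{sublem},
\[
\limsup_{n\to\infty}\iint\rho^2|d_n|\le\iint\rho^2\big[G(x,w+\delta)-G(x,w-\delta)\big],
\]
and the right side tends to zero with $\delta$, by dominated convergence. So
$d_n\to0$ in every $L^1(Q_r)$, and so does $z_n$, since $|z_n|\le\lam|d_n|$.
Finally, $u_n=d_n+G_n(x,w)\wstar G(x,w)=u$, by Lemma \ref{sublem} and the
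uniform bound on $d_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Theorem \ref{birkhoff} to the countably many functions $g(\cdot,p)$,
$p\in\Q$. For $\om$ outside a single null set, and for any sequence
$\ep_n\to0$, the coefficients $G_n=G^{\ep_n,\om}$ and $G=\gs$ satisfy
\eqref{Gconv}. Here $w=\fs(\us)$ and
$G_n(x,w)=U\big(t,x,T\big(\frac x{\ep_n}\big)\om\big)$, so Proposition
\ref{stabprop} gives \eqref{asconv}.

By Lemma \ref{boundslem}, $|u^\ep|$ and $|U|$ are at most $L_M$ when
$M>\|\varphi\|_\infty$. Dominated convergence in $\om$, together with Fubini's
theorem, now turns \eqref{asconv} into \eqref{meanconv}.

It remains to check the measurability in $\om$ that is implicit in
\eqref{meanconv}. Fix $\ep$. By Fubini's theorem,
$\Gamma(\om)=(G^{\ep,\om}(\cdot,p))_{p\in\Q}$ is a measurable map into the
separable metrizable space $L^1_{loc}(\R^N)^{\Q}$. Convergence of $\Gamma(\om_n)$
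to $\Gamma(\om)$ implies \eqref{Gconv}. So, by Proposition \ref{stabprop}, the
pressure $w^\ep\in L^1_{loc}(\overline Q)$ is a continuous function of
$\Gamma(\om)$ on the set of full measure where it is defined. Hence $w^\ep$, and
with it $u^\ep=G^{\ep,\om}(x,w^\ep)$, has a version that is jointly measurable
in $(t,x,\om)$.
\end{proof}

\end{document}
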